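\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\p{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Ft{\widetilde F}
\def\cP{\mathcal P}

\title{Exact Almost Sure Constants for the Number of Faces\\ of the Concave Majorant of a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_n$ be the number of faces of the concave majorant of an $n$-step random walk on $\R$. Classically $F_n/\log n\to1$ in probability, while Qiao and Steele (2005) built a walk for which the convergence is not almost sure. The almost sure behaviour of ordinary walks was left open.

We find the upper and lower limits of $F_n/\log n$ for every step law, and we characterize the laws for which they agree. If the steps have finite variance, then
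\begin{equation*}
\liminf_{n\to\infty}\frac{F_n}{\log n}=\frac12,\qquad \limsup_{n\to\infty}\frac{F_n}{\log n}=\frac{1+\lambda_*}{2}=2.2955\ldots\qquad a.s.,
\end{equation*}
where $\lambda_*\log\lambda_*=\lambda_*+1$. The upper limit is $e^\gamma$ for the Cauchy walk and $1/\log2$ for symmetric stable walks of index below one. The proof adapts the self-boosting method of Feng and Hao.
\end{abstract}

\noindent\textbf{Keywords:} Random walk, Concave majorant, Number of faces, Ladder time.

\noindent\textbf{MSC Classification:} 60F15, 60G50, 60D05

\section{Introduction}
Let $X_1,X_2,\dots$ be i.i.d.\ real random variables that are not a.s.\ constant, and put $S_0=0$ and $S_n=X_1+\dots+X_n$. The \emph{concave majorant} at time $n$ is the smallest concave function on $[0,n]$ lying above the points $(k,S_k)$, $0\le k\le n$. Its maximal linear segments are its \emph{faces}, and $F_n$ denotes their number. Equivalently, $F_n$ counts the distinct values of the nonincreasing least-squares fit to $X_1,\dots,X_n$. The law of $F_n$ goes back to Sparre Andersen.

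\begin{thmA}[\cite{SA54,Go89}]
If $X_1$ has no atoms, then $F_n$ is distributed as a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1n$. In particular $F_n/\log n\to1$ in probability.
\end{thmA}

The number of records among $X_1,\dots,X_n$ has the same law and is almost surely asymptotic to $\log n$; see Steele \cite{St02} for background. But $F_n$ is not monotone, since one step can erase many faces. Does it obey the same strong law? If not, how large and how small does it become? Qiao and Steele showed that the strong law can fail.

\begin{thmB}[\cite{QS05}]
There is an atomless step law for which, almost surely, $F_n$ takes every positive integer value infinitely often.
\end{thmB}

In the other direction, McRedmond \cite{Mc19} showed under a moment assumption that $F_n=1$ only finitely often. To our knowledge, the upper limit of $F_n/\log n$ has not been found for any step law, and it has not been decided whether the Gaussian or the simple random walk satisfies the strong law. We answer both questions for all step laws, beginning with the cases where the constants are explicit.

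Let $h(\lambda)=\lambda\log\lambda-\lambda+1$. For $m>0$ and $c\ge0$ put
\begin{equation*}
G(m,c)=m\lambda,\qquad\text{where $\lambda\ge1$ solves }mh(\lambda)=c,
\end{equation*}
and put $G(0,c)=0$. Thus $G(m,c)$ is the level that a Poisson variable of mean $m$ reaches with probability roughly $e^{-c}$.

\begin{thm}\label{thm:stable}
Almost surely $\liminf_n F_n/\log n=C_-$ and $\limsup_n F_n/\log n=C_+$, with the following values.
\begin{enumerate}
\item[(i)] Suppose that $(S_n-n\E X_1)/b_n$ converges in law, for some $b_n>0$, to a stable variable $Z$ of index $\alpha\in(1,2]$, and let $\rho=\p(Z>0)$. Then
\begin{equation*}
C_-=\rho,\qquad C_+=\rho+G(1-\rho,1).
\end{equation*}
In particular, every walk with finite variance has $C_-=1/2$ and $C_+=(1+\lambda_*)/2$, where $\lambda_*=3.5911\ldots$ solves $\lambda\log\lambda=\lambda+1$.
\item[(ii)] Suppose that $S_n/n$ converges in law to a Cauchy variable. Then $C_-=0$ and $C_+=e^\gamma$, where $\gamma$ is Euler's constant.
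\item[(iii)] Suppose that $S_n/b_n$ converges in law, for some $b_n>0$, to a stable variable $Z$ of index $\alpha<1$ with $\rho=\p(Z>0)>0$. Then $C_-=0$ and
\begin{equation*}
C_+=\frac{\rho}{(1-\rho)\log\frac1{1-\rho}}\quad\text{if }\rho\le1-\frac1e,\qquad\qquad C_+=e\rho\quad\text{if }\rho\ge1-\frac1e.
\end{equation*}
\end{enumerate}
\end{thm}

For symmetric stable walks, $C_+$ therefore equals $1.4426\ldots$, $1.7810\ldots$ or $2.2955\ldots$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$, although the law of each $F_n$ is the same for all $\alpha$.

For a general step law, define a measure on $[0,\infty)\times\R$ by
\begin{equation*}
\mu(A)=\sum_{k\ge1}\frac1k\,\p\big((\log k,S_k/k)\in A\big),
\end{equation*}
and let $\mu_L$, $L=1,2,\dots$, be its restriction to $[0,L]\times\R$. Put
\begin{equation*}
\Gamma(s)=\sum_{k\ge1}\frac1k\,\p(S_k>ks)\in[0,\infty],\qquad
\Sigma(x)=\sum_{k\ge1}\frac1k\,\p\big(\Gamma(S_k/k)\le x\log k\big),
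\end{equation*}
and let $s_*\in[-\infty,\infty]$ be the almost sure value of $\limsup_n S_n/n$.

Let $\nu$ be a finite measure on $[0,\infty)\times\R$. A \emph{$K$-plan} consists of slopes $\infty=s_0\ge s_1\ge\dots\ge s_K=-\infty$, horizons $t_1\ge\dots\ge t_K\ge0$ and costs $c_1,\dots,c_K\ge0$. Its \emph{bands} are the intervals $I_j=(s_j,s_{j-1}]\cap\R$, and we set
\begin{equation*}
m_j=\nu([0,t_j]\times I_j),\qquad D_j=\sum_{i<j}\nu\big((t_j,t_i]\times I_i\big).
\end{equation*}
The plan is \emph{admissible} if $c_1+\dots+c_j\le D_j$ for every $j$, and its \emph{value} is $\sum_jG(m_j,c_j)$. Let $V_K(\nu)$ be the supremum of the values of admissible $K$-plans. Informally, a plan asks for $G(m_j,c_j)$ faces with slope in $I_j$ and length at most $e^{t_j}$, and the walk has about $e^{D_j}$ attempts to meet the first $j$ requests.

\begin{thm}\label{thm:general}
For every non-constant step law, the following hold almost surely.
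\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{n\to\infty}\frac{F_n}{\log n}=C_+:=\sup_{K\ge1}\,\limsup_{L\to\infty}\frac{V_K(\mu_L)}{L}$, and $1\le C_+\le e$.
\item[(b)] $\displaystyle\liminf_{n\to\infty}\frac{F_n}{\log n}=C_-$, where $C_-=0$ if $s_*=\infty$, and $C_-=\inf\{x>0:\Sigma(x)=\infty\}$ otherwise.
\item[(c)] $F_n/\log n\to1$ if and only if $s_*<\infty$ and $\Sigma(x)<\infty$ for all $x<1$.
\end{enumerate}
\end{thm}

Both bounds in (a) are attained. If $X_1$ is positive and strictly stable of index $\alpha<1$, then $C_+=e$, and if $-X_1$ is such a variable, then the strong law holds (see the end of Section \ref{se:3}). Since $F_{n+1}\le F_n+1$, the limit points of $F_n/\log n$ fill the interval $[C_-,C_+]$.

Much is known about the majorant at a fixed time. We rely on the Poisson description of its faces by Abramson and Pitman \cite{AP11}, who also treat the majorant of the infinite walk; see \cite{APRU11} for a survey. Limit laws for its length are found in \cite{AKMV20}, and expected face numbers of convex hulls in higher dimensions in \cite{KVZ17}. The constraints on a plan are of the kind met in Derrida's generalized random energy model \cite{De85}, and the extreme value $e$ is also the height constant of random recursive trees \cite{Dv87}.

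Our strategy comes from the work of Feng and Hao \cite{FH25} on sites visited exactly once by simple random walk, where they identified the constant in a theorem of Major \cite{Ma88}. They cut the path at stopping times into i.i.d.\ excursions and make a rare event boost itself: the walk collects part of the required sites, and then many excursions each try to supply the rest, which is a smaller instance of the same problem. Faces, like once-visited sites, are created and destroyed in last-in first-out order, so the same idea applies with excursions taken below a line of given slope. Here the slope changes from one round of boosting to the next, and the Poisson description takes the place of their moment estimates. The resulting recursion (Lemma \ref{lem:boost}) holds for every step law. It resembles Lyons' resistance bound for percolation on trees \cite{Ly92}.

Section \ref{se:2} collects notation and known facts. Section \ref{se:3} derives both theorems from one key proposition, which is established in Section \ref{se:4}.

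\section{Preliminaries}\label{se:2}

The letters $c,C$ without subscripts, when used as constants, may depend on the step law and on fixed parameters such as $K$ and $\epsilon$, but not on $L$ or $n$. For $t\ge0$ and $s\in[-\infty,\infty]$ write
\begin{equation*}
\Lambda_t(s)=\mu\big([0,t]\times(s,\infty)\big).
\end{equation*}
The total mass of $\mu_L$ lies in $[L,L+1]$. In a plan for $\mu_L$ we may assume $t_1\le L$, and then
\begin{equation}\label{eq:D}
D_j=\sum_{i\le j}m_i-\Lambda_{t_j}(s_j)=\sum_{i<j}m_i-\Lambda_{t_j}(s_{j-1}).
\end{equation}
The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pe95} gives $\sup_x\p(S_k=x)\le Ck^{-1/2}$. Hence the atoms $a(s)=\mu([0,\infty)\times\{s\})$ satisfy
\begin{equation}\label{eq:atoms}
\sup_s a(s)\le C,\qquad \sum_sa(s)^2\le\sum_{k,l\ge1}\frac{C}{kl\sqrt{\max(k,l)}}<\infty .
\end{equation}

Differentiating in $\theta$ shows that
\begin{equation}\label{eq:dual}
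G(m,c)=\inf_{\theta>0}\frac{c+m(e^\theta-1)}{\theta}.
\end{equation}
So $G$ is nondecreasing in both variables, concave and homogeneous of degree one, and therefore superadditive. It is continuous on $[0,\infty)^2$, with $G(m,0)=m$ and $G(m,m)=em$. By Chernoff's bound, a Poisson variable with mean at most $m$ exceeds $G(m,c)$ with probability at most $e^{-c}$.

To allow atoms in the step law we break ties at random. Let $U_1,U_2,\dots$ be independent uniform variables, independent of the walk, and regard $(X_i,U_i)$ as the $i$-th step. On any integer interval $[a,b]$, the vertex times of the concave majorant of $S_k+\eta(U_1+\dots+U_k)$ are almost surely the same for all small $\eta>0$. We call them the \emph{break points} of $[a,b]$, and we call the intervals between consecutive break points the \emph{pieces} of $[a,b]$. A piece $[v,v']$ has length $v'-v$ and slope $(S_{v'}-S_v)/(v'-v)$. The faces of $S$ are obtained by merging pieces of equal slope. Two elementary properties are inherited from the perturbed majorants.
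\begin{itemize}
\item[(P1)] If $[a',b']\subset[a,b]$, every break point of $[a,b]$ that lies in $[a',b']$ is a break point of $[a',b']$.
\item[(P2)] If $v$ is a break point of $[a,b]$, the pieces of $[a,b]$ are those of $[a,v]$ followed by those of $[v,b]$. A sufficient condition for $v$ to be a break point is that, for some $s$, all pieces of $[a,v]$ have slope $>s$ and all pieces of $[v,b]$ have slope $\le s$.
\end{itemize}
We identify a piece with the point $(\log\text{length},\text{slope})$. Let $\cP_n$ be the multiset of pieces of $[0,n]$, and let $\Ft_n$ be its size.

Let $n(q)$ be independent of the walk, with $\p(n(q)=n)=(1-q)q^n$ for $n\ge0$. By \cite[Theorem 2]{AP11},
\begin{equation}\label{eq:poisson}
\cP_{n(q)}\text{ is a Poisson process with intensity }q^{\exp(t)}\mu(dt,ds).
\end{equation}
That theorem concerns atomless steps; applying it to the perturbed walk and letting $\eta\to0$ gives the general case. The total intensity is $-\log(1-q)$, and the lengths of the pieces of $[0,n]$ add up to $n$. So for every functional $\Phi\ge0$,
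\begin{equation}\label{eq:count}
\sum_{n\ge0}\E\,\Phi(\cP_n)=\sum_{r\ge0}\frac1{r!}\int\Phi(\{z_1,\dots,z_r\})\,\mu(dz_1)\cdots\mu(dz_r).
\end{equation}
In particular, for disjoint sets $A_i$ of finite measure, the expected number of $n$ such that $\cP_n$ consists of exactly $k_i$ points in each $A_i$ is $\prod_i\mu(A_i)^{k_i}/k_i!$. Likewise, the expected number of $n$ with $\cP_n\subset A$ is $e^{\mu(A)}$.

Finally, define the stopping times
\begin{equation*}
\tau_s=\inf\{k\ge1:S_k>sk\},\qquad s\in[-\infty,\infty].
\end{equation*}
All pieces of $[0,n]$ have slope $\le s$ exactly when $n<\tau_s$. They all have slope $>s$ exactly when $S_n-S_k>s(n-k)$ for every $k<n$, and in that case we call $n$ an \emph{$s$-ladder time}. These times, which include $0$, cut the walk into independent excursions, each a copy of the walk run up to $\tau_s$.

\section{Proof of Theorems \ref{thm:stable} and \ref{thm:general}}\label{se:3}

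We need two lemmas and one proposition. The first lemma lets us count pieces instead of faces.

\begin{lemma}\label{lem:ties}
Almost surely, $0\le\Ft_n-F_n=o(\log n)$.
\end{lemma}
\begin{proof}
The difference $\Ft_n-F_n$ is the number of points of $\cP_n$ minus the number of distinct slopes among them. Fix $\theta>0$. A Poisson variable $N$ with mean $a\le C$ satisfies $\E e^{\theta(N-1)^+}\le1+C_\theta a^2$. For $n\le e^L$ we have $\cP_n\subset[0,L]\times\R$, so \eqref{eq:count} and \eqref{eq:atoms} give
\begin{equation*}
\sum_{n\le e^L}\E\, e^{\theta(\Ft_n-F_n)}\le e^{L+1}\prod_s\big(1+C_\theta a(s)^2\big)\le C'_\theta e^L.
\end{equation*}
Hence $\max_{n\le e^L}(\Ft_n-F_n)>2L/\theta$ has probability at most $C'_\theta e^{-L}$. Apply the Borel--Cantelli lemma and let $\theta\to\infty$.
\end{proof}

The second lemma shows that the variational problem is stable. We say that a plan has \emph{defect at most $\delta$} if $c_1+\dots+c_j\le D_j+\delta$ for all $j$.

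\begin{lemma}\label{lem:repair}
\begin{enumerate}
\item[(a)] Let $\nu$ have total mass at most $M$, and let $0<\epsilon\le1$. A $K$-plan with defect at most $\epsilon M$ has value at most $V_K(\nu)+2\sqrt\epsilon M$.
\item[(b)] If $\nu_L$ converges weakly to a probability measure $\nu$ with atomless marginals, then $V_K(\nu_L)\to V_K(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Define new costs by $c_1'+\dots+c_j'=(c_1+\dots+c_j-\epsilon M)^+$. They are admissible, $0\le c_j'\le c_j$, and $\sum_j(c_j-c_j')\le\epsilon M$. By concavity, $G(m_j,c_j)-G(m_j,c_j')\le G(m_j,c_j-c_j')-m_j$. By superadditivity and \eqref{eq:dual}, the total loss is at most
\begin{equation*}
G\Big(\sum_jm_j,\epsilon M\Big)-\sum_jm_j\le\frac{\epsilon M+M(e^\theta-1-\theta)}{\theta}\le2\sqrt\epsilon M,\qquad\theta=\sqrt\epsilon.
\end{equation*}

(b) The distribution function of $\nu$ is continuous, so $\nu_L\to\nu$ uniformly over rectangles. Passing from one measure to the other therefore changes each $m_j$ and $D_j$ by $o(1)$, uniformly over $K$-plans. Admissible costs are bounded by the total mass, and $G$ is uniformly continuous on compact sets. Now apply (a) in both directions.
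\end{proof}

\begin{proposition}\label{prop:key}
\begin{enumerate}
\item[(a)] For every $K\ge1$ and $\epsilon>0$,
\begin{equation*}
\liminf_{L\to\infty}\p\Big(\max_{n\le e^{(1+\epsilon)L}}\Ft_n\ge V_K(\mu_L)-\epsilon L\Big)>0.
\end{equation*}
\item[(b)] For every $\epsilon>0$ there are $K\ge1$ and $c>0$ such that, for all large $L$,
\begin{equation*}
\p\Big(\max_{n\le e^L}\Ft_n>V_K(\mu_L)+\epsilon L\Big)\le e^{-cL}.
\end{equation*}
\end{enumerate}
\end{proposition}

We postpone its proof to Section \ref{se:4} and first draw the consequences.

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:key}]
By Lemma \ref{lem:ties} we may replace $F_n$ by $\Ft_n$.

\smallskip\noindent\textbf{Part (a).}
Let $Y=\limsup_n\Ft_n/\log n$, and let $Y^{(r)}$ be the same quantity for the walk restarted at time $r$. By (P1), $\Ft_n$ is at most $r$ plus the number of pieces of $[r,n]$. So $Y\le Y^{(r)}$. The two variables have the same law, hence they are almost surely equal. By Kolmogorov's zero--one law, $Y$ is constant.

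A single band with zero cost has value at least $L$. An admissible plan has total cost at most $L+1$, so its value is at most $G(L+1,L+1)=e(L+1)$. Thus $1\le C_+\le e$.

Proposition \ref{prop:key}(b) and the Borel--Cantelli lemma give $Y\le C_+$. For the converse, fix a small $\epsilon>0$ and choose $K$ such that $V_K(\mu_L)\ge(C_+-\epsilon)L$ for infinitely many $L$. By Proposition \ref{prop:key}(a), with positive probability there are infinitely many $L$ for which some $n\le e^{(1+\epsilon)L}$ has $\Ft_n\ge(C_+-2\epsilon)L$. These $n$ tend to infinity because $\Ft_n\le n$. Hence $Y\ge(C_+-2\epsilon)/(1+\epsilon)$, and we let $\epsilon\to0$.

\smallskip\noindent\textbf{Part (b).}
If $s_*=\infty$, then infinitely many $n$ satisfy $S_n/n>S_k/k$ for all $1\le k<n$, and $F_n=1$ at those times.

Assume $s_*<\infty$. By Spitzer's criterion \cite[Section XII.7]{Fe71}, $\Gamma(s)<\infty$ if and only if $S_n-sn\to-\infty$. Kesten \cite{Ke70} proved that $s_*=\pm\infty$ whenever $\E|X_1|=\infty$. So a finite $s_*$ equals $\E X_1$, and then $S_n-s_*n$ oscillates. It follows that $\Gamma(s)<\infty$ exactly when $s>s_*$. By monotone convergence $\Gamma(s)\uparrow\infty$ as $s\downarrow s_*$, and by \eqref{eq:atoms} the jumps of $\Gamma$ on $(s_*,\infty)$ are bounded.

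For $s>s_*$ there is a last $s$-ladder time $v$. By (P2), for every $n\ge v$ the pieces of $[0,n]$ with slope $>s$ are exactly those of $[0,v]$. Call the pieces that arise in this way, for some $s>s_*$, \emph{permanent}. Letting $q\uparrow1$ in \eqref{eq:poisson} shows that they form a Poisson process with intensity $\mu$ restricted to slopes above $s_*$. List them from left to right, with lengths $\ell_j$ and slopes $\sigma_j$, and put $v_j=\ell_1+\dots+\ell_j$. The strong law for the Poisson process and the bound on the jumps of $\Gamma$ give $\Gamma(\sigma_j)/j\to1$.

By (P1) and (P2), $\Ft_{v_j}=j$ and $\Ft_n\ge j$ for all $n\ge v_j$. Moreover $\ell_j\le v_j\le j\max_{i\le j}\ell_i$. Therefore
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac{\Ft_n}{\log n}=\liminf_{j\to\infty}\frac{j}{\log v_j}=\liminf_{j\to\infty}\frac{\Gamma(\sigma_j)}{\log\ell_j}.
\end{equation}
The number of $j$ with $\Gamma(\sigma_j)\le x\log\ell_j$ is Poisson with mean $\Sigma(x)$. It is almost surely finite if $\Sigma(x)<\infty$ and almost surely infinite otherwise. This proves (b).

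\smallskip\noindent\textbf{Part (c).}
The condition is necessary by (b). Suppose that it holds, so that the lower limit is at least $1$. Fix $\epsilon\in(0,1/4)$. For large $L$ choose $s=s(L)$ with $(1-2\epsilon)L\le\Gamma(s)\le(1-\epsilon)L$. Then
\begin{equation*}
\Gamma(s)-\Lambda_L(s)\le\sum_{k>e^L}\frac1k\,\p\big(\Gamma(S_k/k)\le(1-\epsilon)\log k\big)\longrightarrow0,
\end{equation*}
so $\mu_L$ gives mass at most $3\epsilon L$ to the slopes $\le s$. By \eqref{eq:count} and Chernoff's bound, the expected number of $n\le e^L$ with more than $G(3\epsilon,2)L$ pieces of slope $\le s$ is at most $e^{L+1}e^{-2L}$. Almost surely there is no such $n$ once $L$ is large.

For large $L$, the number $j$ of permanent pieces with slope $>s$ is at most $(1-\epsilon/2)L$, and \eqref{eq:liminf} then gives $v_j\le e^{L-1}$. So for $e^{L-1}\le n\le e^L$ the pieces of $[0,n]$ with slope $>s$ are these $j$ pieces. Hence $Y\le1+G(3\epsilon,2)$, which tends to $1$ as $\epsilon\to0$.
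\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Adding a constant to the steps does not change $F_n$, so in case (i) we take $\E X_1=0$. In cases (i) and (iii) put $\beta=|1-1/\alpha|$. Since $b_k=k^{1/\alpha+o(1)}$ and $Z$ has no atoms, $\p(S_k>0)\to\rho$, and $\log|S_k/k|/\log k$ converges in probability to $-\beta$ in case (i) and to $\beta$ in case (iii).

\smallskip\noindent\textbf{The lower limits.}
In cases (ii) and (iii), $\liminf_n\p(S_n/n>M)>0$ for every $M$. Thus $s_*=\infty$ and $C_-=0$.

In case (i), the von Bahr--Esseen inequality \cite{BE65} gives $\E|S_k|\le Ck^{1-\beta'}$ for every $\beta'\in(0,\beta)$. So, as $s\downarrow0$, the terms of $\Gamma(s)$ with $k>s^{-1/\beta'}$ contribute $O(1)$. For $\beta''>\beta$ and $k\le s^{-1/\beta''}$, we have $\p(S_k>ks)\ge\p(S_k/k>k^{-\beta''})$, which tends to $\rho$. It follows that
\begin{equation*}
\Gamma(s)\sim\frac\rho\beta\log\frac1s\qquad\text{as }s\downarrow0 .
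\end{equation*}
If $x<\rho$, then for some $\beta_1<\beta$ and all large $k$, the event $\Gamma(S_k/k)\le x\log k$ forces $S_k/k\ge k^{-\beta_1}$. This has polynomially small probability, so $\Sigma(x)<\infty$. If $x>\rho$, the event contains $\{S_k/k>k^{-\beta''}\}$ for some $\beta''>\beta$ and all large $k$, so $\Sigma(x)=\infty$. Thus $C_-=\rho$.

\smallskip\noindent\textbf{The upper limits.}
The functional $V_K$ is homogeneous in the measure, and it is unchanged by increasing homeomorphisms of either coordinate. Let $\nu_L$ be the image of $\mu_L/L$ under $(t,s)\mapsto(t/L,\varphi_L(s))$, where in the three cases respectively
\begin{equation*}
\varphi_L(s)=\operatorname{sgn}(s)\frac{\log(1+e^{\beta L}|s|)}{\beta L},\qquad\varphi_L(s)=s,\qquad\varphi_L(s)=\operatorname{sgn}(s)\frac{\log(1+|s|)}{\beta L}.
\end{equation*}
Let $A$ be uniform on $[0,1]$. Independently, let $\xi$ be a sign with $\p(\xi=1)=\rho$, and let $W$ have the limiting Cauchy law. Then $\nu_L$ converges weakly to the law $\nu$ of
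\begin{equation*}
\text{(i) }\ (A,\xi(1-A)),\qquad\text{(ii) }\ (A,W),\qquad\text{(iii) }\ (A,\xi A).
\end{equation*}
By Lemma \ref{lem:repair}(b), $C_+=\sup_KV_K(\nu)$. By Lemma \ref{lem:repair}(a), lower bounds for $C_+$ may be obtained from plans whose defect tends to zero. We may assume $t_1\le1$. In cases (i) and (iii), the parts of the support of $\nu$ with positive and negative slope are called the positive and negative branches.

\smallskip\noindent\textbf{Case (i).}
Take an admissible plan, and split $m_j=m_j^++m_j^-$ between the two branches. Let $j_0$ be the last index with $m_{j_0}^+>0$, if there is one. Along the positive branch, a larger slope means a smaller first coordinate. Hence $D_{j_0}=0$, and $c_j=0$ for $j\le j_0$. So for every $j$ either $c_j=0$ or $m_j^+=0$, and in both cases $G(m_j,c_j)=m_j^++G(m_j^-,c_j)$. The total cost is at most $1$, so the value is at most $\rho+G(1-\rho,1)$.

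Conversely, take $I_1=(0,\infty)$, $t_1=1$ and $c_1=0$. For $1\le i\le K$ take
\begin{equation*}
I_{i+1}=\Big(-\frac iK,-\frac{i-1}K\Big],\qquad t_{i+1}=1-\frac{i-1}K,\qquad c_{i+1}=\frac1K,
\end{equation*}
with the last band extended to $-\infty$. Then $m_1=\rho$, $m_{i+1}=(1-\rho)/K$ and $D_{i+1}=(i-1)/K$. The defect is $1/K$ and the value is $\rho+G(1-\rho,1)$. For $\rho=1/2$ we have $G(1/2,1)=\lambda_*/2$, because $h(\lambda_*)=2$.

\smallskip\noindent\textbf{Case (ii).}
Use the coordinate $u=\p(W>s)$, so that the bands become consecutive intervals $J_1,J_2,\dots$ of $[0,1]$. Empty bands may be discarded. For $u\in J_j$ put $t(u)=t_j$ and $c(u)=c_j/|J_j|$. The value of the plan is $\int_0^1G(t(u),c(u))\,du$, and admissibility implies
\begin{equation}\label{eq:cauchy}
\int_0^uc(y)\,dy\le D(u):=\int_0^u\big(t(y)-t(u)\big)\,dy\qquad\text{for a.e.\ }u.
\end{equation}
Define an increasing bijection $\theta:(0,1)\to(0,\infty)$ by
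\begin{equation*}
\log\frac1u=\int_{\theta(u)}^\infty\frac{e^{-x}}x\,dx,\qquad\text{so that}\qquad\frac{du}u=\frac{e^{-\theta}}\theta\,d\theta .
\end{equation*}
The integral equals $-\log\theta-\gamma+o(1)$ as $\theta\to0$, so $u/\theta\to e^\gamma$ as $u\to0$. Put $w=1/\theta$ and $f=w(e^\theta-1)$. Then $w(1-)=0$ and $-uw'=we^\theta$. Therefore $f=-(uw)'$ and $\int_0^1f=e^\gamma$.

For the upper bound we may assume $t_1=1$, because dividing all horizons and costs by $t_1>0$ preserves admissibility and does not lower the value. Then $r=1-t$ vanishes near $0$, and $D(u)=ur(u)-\int_0^ur$. By Fubini's theorem and \eqref{eq:cauchy},
\begin{equation*}
\int_0^1wc\le\int_0^1(-w')D=\int_0^1we^\theta r-\int_0^1wr=\int_0^1fr .
\end{equation*}
By \eqref{eq:dual}, $G(t,c)\le wc+ft$ pointwise. So the value is at most $\int_0^1f(r+t)=e^\gamma$.

For the lower bound, put $t^*=e^\gamma\theta e^{-\theta}/u$ and $c^*=t^*h(e^\theta)$. Then $t^*(0+)=1$, and differentiation gives $-u\,(t^*)'=c^*$. So $t^*$ is decreasing, $c^*$ is integrable, and $(t^*,c^*)$ satisfies \eqref{eq:cauchy} with equality. Moreover,
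\begin{equation*}
\int_0^1G(t^*,c^*)\,du=\int_0^1t^*e^\theta\,du=e^\gamma\int_0^\infty e^{-\theta}\,d\theta=e^\gamma .
\end{equation*}
Take $K$ intervals $J_j$ of equal length. Let $t_j$ be the value of $t^*$ at the left end of $J_j$, and let $c_j=\int_{J_j}c^*$. By monotonicity and concavity of $G$, this plan has value at least $e^\gamma$. Also $D_j\ge c_1+\dots+c_{j-1}$, so its defect is at most $\max_jc_j$, which tends to $0$ as $K\to\infty$.

\smallskip\noindent\textbf{Case (iii).}
Take an admissible plan of positive value. Let $j_0$ be the last index with $m_{j_0}>0$, and put $b=t_{j_0}$. Along the negative branch, a larger slope means a smaller first coordinate. Hence the points of that branch in the rectangles $[0,t_j]\times I_j$, $j\le j_0$, have first coordinate at most $b$, and so do those with slope in $I_1\cup\dots\cup I_{j_0-1}$. Therefore $\sum_jm_j\le m:=\rho+(1-\rho)b$ and $D_{j_0}\le\rho(1-b)$. The value is at most $G(m,\rho(1-b))$.

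Conversely, fix $b\in[0,1]$ and put $\delta=(1-b)/K$ and $\chi=\rho(1-b)/m\le1$. For $j\le K$ take $I_j=(1-j\delta,1-(j-1)\delta]$, with $I_1$ extended to $+\infty$, and $t_j=1-(j-1)\delta$. Take $I_{K+1}=(-\infty,b]$ and $t_{K+1}=b$, and let $c_j=\chi m_j$ for all $j$. Then $m_j=\rho\delta$ for $j\le K$, $m_{K+1}=b$, and $D_j=\rho(j-1)\delta$ for $j\le K+1$. The defect is at most $1/K$ and the value is $G(m,\chi m)$. Thus
\begin{equation*}
C_+=\max_{0\le b\le1}G\big(\rho+(1-\rho)b,\ \rho(1-b)\big).
\end{equation*}
For $\rho=1$ this is $e$. For $\rho<1$, parametrize by the $\lambda\in[1,e]$ with $h(\lambda)=\chi$. Then $m=\rho/(\rho+(1-\rho)h(\lambda))$, and the quantity to be maximized is $\lambda m$. Its derivative in $\lambda$ has the sign of $1-(1-\rho)\lambda$. So the maximum is at $\lambda=\min\{e,1/(1-\rho)\}$, which gives the stated values.
\end{proof}

We close with the example in which the strong law holds. Let $Z=-X_1$ be positive and strictly stable of index $\alpha<1$. Then $s_*=-\infty$, and $S_k/k$ has the law of $-k^\beta Z$ with $\beta=1/\alpha-1$. Hence $\Gamma(-y)\ge(1-o(1))\beta^{-1}\log y$ as $y\to\infty$. For $x<1$, the $k$-th probability in $\Sigma(x)$ is therefore at most $\p(Z\le k^{-c})$ for large $k$. This decays faster than any power of $k$, so Theorem \ref{thm:general}(c) applies.

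\section{Proof of Proposition \ref{prop:key}}\label{se:4}

After two estimates in Section \ref{se:41}, we prove part (a) in Section \ref{se:42} and part (b) in Section \ref{se:43}.

\subsection{Technical Estimates}\label{se:41}

\begin{lemma}\label{lem:tail}
For all $t\ge0$ and $s\in[-\infty,\infty]$, $\ \p(\tau_s>e^t)\le5e^{-\Lambda_t(s)}$.
\end{lemma}
\begin{proof}
Let $T=e^t$ and $q=e^{-1/T}$. Then $\p(n(q)\le T)\ge1-1/e$ and $\sum_{k\le T}(1-q^k)/k\le1$. By \eqref{eq:poisson},
\begin{equation*}
(1-1/e)\,\p(\tau_s>T)\le\p(\tau_s>n(q))=\exp\Big(-\sum_{k\ge1}\frac{q^k}k\,\p(S_k>ks)\Big)\le e^{1-\Lambda_t(s)}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:weights}
There is an absolute constant $\kappa\in(0,1)$ such that, for all $m,c\ge0$ and $k=G(m,c)$,
\begin{equation*}
\sum_{r\ge0:\ k-2\sqrt k\le r\le k}\frac{m^r}{r!}\ge\kappa\,e^{m-c}.
\end{equation*}
\end{lemma}
\begin{proof}
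If $m=0$, the sum equals $1$. Otherwise $k\ge m$, and for $r\le k$,
\begin{equation*}
\frac{m^r}{r!}\ge\frac{k^r}{r!}\Big(\frac mk\Big)^k=e^{-k}\frac{k^r}{r!}\,e^{m-c}.
\end{equation*}
It remains to bound from below the probability that a Poisson variable of mean $k$ lies in $[k-2\sqrt k,k]$. This interval contains $\lfloor k\rfloor$, which settles bounded $k$, and the central limit theorem settles large $k$.
\end{proof}

\subsection{The Lower Bound}\label{se:42}

The next lemma is the self-boosting step. It turns an event for an excursion below slope $s'$ into an event with more pieces for an excursion below a larger slope $s$. Its output has the same form as its input, so it can be iterated.

Fix $-\infty\le s'\le s\le\infty$, $t\ge0$ and a set $\mathcal R$ of nonnegative integers. Let $E$ be an event determined by the steps up to time $\tau_{s'}$. Call $n\ge0$ \emph{ready} if $\cP_n\subset[0,t]\times(s',s]$ and $\Ft_n\in\mathcal R$. Call $n$ \emph{successful} if it is ready and $E$ occurs for the walk restarted at $n$. Let $E'$ be the event that a successful time exists. By \eqref{eq:count}, the expected number of ready times is
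\begin{equation*}
Q=\sum_{r\in\mathcal R}\frac{\mu([0,t]\times(s',s])^r}{r!}.
\end{equation*}

\begin{lemma}\label{lem:boost}
The event $E'$ is determined by the steps up to time $\tau_s$. If $Q>0$ and $\p(E)>0$, then
\begin{equation*}
\frac1{\p(E')}\le\frac1Q\Big(\frac1{\p(E)}+2e^{\Lambda_t(s')}\Big).
\end{equation*}
\end{lemma}
\begin{proof}
For $n\ge0$ let $\zeta_n=\inf\{k>n:S_k-S_n>s'(k-n)\}$. Whether $n$ is successful is decided by the steps up to the stopping time $\zeta_n$. A ready time $n$ satisfies $n<\tau_s$, so if $\tau_s<\infty$ then $S_{\tau_s}-S_n>s(\tau_s-n)$. Hence $\zeta_n\le\tau_s$, which proves the first assertion.

Let $p=\p(E)$, and let $N$ be the number of successful times. Then $\E N=Qp$. Suppose that $n<n'$ are both successful. Since $n'$ is an $s'$-ladder time, $\zeta_n\le n'$, and all pieces of $[\zeta_n,n']$ have slope $>s'$. By (P1) each of them is contained in a piece of $[0,n']$, so its length is at most $e^t$. Thus the pieces of $[\zeta_n,n']$ lie in $[0,t]\times(s',\infty)$, and $E$ occurs for the walk restarted at $n'$.

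By the strong Markov property at $\zeta_n$ and \eqref{eq:count}, on $\{\zeta_n<\infty\}$ the conditional expected number of times $n'$ with these two properties is $e^{\Lambda_t(s')}p$. Summing over $n$ gives
\begin{equation*}
\E N^2\le Qp\big(1+2e^{\Lambda_t(s')}p\big).
\end{equation*}
The lemma follows from $\p(N>0)\ge(\E N)^2/\E N^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(a)]
Take an admissible $K$-plan for $\mu_L$ with value at least $V_K(\mu_L)-1$. Put $k_j=G(m_j,c_j)$, and let $\mathcal R_j$ be the set of nonnegative integers in $[k_j-2\sqrt{k_j},k_j]$. Let $E_{K+1}$ be the sure event. For $j=K,K-1,\dots,1$, let $E_j$ be the event $E'$ built from
\begin{equation*}
(s',s,t,\mathcal R,E)=(s_j,s_{j-1},t_j,\mathcal R_j,E_{j+1}).
\end{equation*}
By Lemma \ref{lem:weights}, the corresponding sum $Q_j$ is at least $\kappa e^{m_j-c_j}$. Applying Lemma \ref{lem:boost} $K$ times and using \eqref{eq:D}, we get
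\begin{equation*}
\frac1{\p(E_1)}\le\frac1{Q_1\cdots Q_K}+2\sum_{j=1}^K\frac{e^{\Lambda_{t_j}(s_j)}}{Q_1\cdots Q_j}
\le3\sum_{j=1}^K\kappa^{-j}e^{c_1+\dots+c_j-D_j}\le3K\kappa^{-K}.
\end{equation*}
The last step is the admissibility of the plan, and the bound does not depend on $L$.

On $E_1$ there are times $0=n_0\le n_1\le\dots\le n_K$ such that the pieces of $[n_{j-1},n_j]$ lie in $[0,t_j]\times I_j$ and their number belongs to $\mathcal R_j$. By (P2), these are together the pieces of $[0,n_K]$. Since $\sum_jk_j\le e(L+1)$,
\begin{equation*}
\Ft_{n_K}\ge V_K(\mu_L)-1-2\sqrt{eK(L+1)},\qquad n_K\le e(L+1)e^L .
\end{equation*}
For large $L$ this is the required event.
\end{proof}

\subsection{The Upper Bound}\label{se:43}

A union bound over all $n\le e^L$ gives only the constant $e$, because many times share the same initial pieces. We therefore count each initial part of the majorant once, and then pay for the excursion that must follow it.

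\begin{proof}[Proof of Proposition \ref{prop:key}(b)]
Fix $\epsilon\in(0,1)$. Choose $K$ so large that $G(6/(\epsilon K),3)\le\epsilon$. By \eqref{eq:atoms}, for large $L$ we can fix slopes $s_0,\dots,s_K$ such that $\mu([0,L]\times I_j)\le2L/K$ for every $j$.

For $n\le e^L$, let $k_j$ be the number of pieces of $[0,n]$ with slope in $I_j$. Let $t_j$ be the least integer $t\ge0$ such that all pieces with slope $\le s_{j-1}$ have length at most $e^t$. Then $L\ge t_1\ge\dots\ge t_K$. We call $(k_j,t_j)_{j\le K}$ the \emph{profile} of $n$. By \eqref{eq:count}, Chernoff's bound and $h(3)>1$,
\begin{equation*}
\p\Big(\max_{n\le e^L}\Ft_n>3L\Big)\le\sum_{r>3L}\frac{(L+1)^r}{r!}\le e^{-cL}.
\end{equation*}
So we need only consider at most $(3L+1)^{2K}$ profiles.

Fix a profile, and define $m_j$ and $D_j$ from the chosen bands and its horizons. Also put $D_{K+1}=\sum_jm_j$. If $m_j=0<k_j$ for some $j$, the profile almost surely never occurs, and we discard it. Otherwise let $c_j=m_jh(k_j/m_j)$ when $k_j>m_j$, and $c_j=0$ when $k_j\le m_j$. Then
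\begin{equation}\label{eq:cost}
k_j\le G(m_j,c_j),\qquad\frac{m_j^{k_j}}{k_j!}\le e^{m_j-c_j}.
\end{equation}
We claim that, for $1\le j\le K+1$,
\begin{equation}\label{eq:barrier}
\p(\text{some $n\le e^L$ has this profile})\le C\exp\Big(D_j-\sum_{i<j}c_i\Big).
\end{equation}

Suppose that $n$ has the profile. Let $v$ be the right end of its last piece with slope $>s_{j-1}$, or $v=0$ if there is no such piece. By (P2), $\cP_v$ consists of exactly $k_i$ points in $[0,t_i]\times I_i$ for each $i<j$. By \eqref{eq:count} and \eqref{eq:cost}, the expected number of times $v$ with this property is at most $\exp\big(\sum_{i<j}(m_i-c_i)\big)$. This proves \eqref{eq:barrier} for $j=K+1$. By \eqref{eq:D} it also proves it when $t_j=0$, since $\Lambda_0\le1$.

Now let $j\le K$ and $t_j\ge1$. All pieces of $[v,n]$ have slope $\le s_{j-1}$, and one of them is longer than $e^{t_j-1}$. So the walk restarted at $v$ has $\tau_{s_{j-1}}>e^{t_j-1}$. For each fixed $v$ this event is independent of $\cP_v$. By Lemma \ref{lem:tail} and $\Lambda_t\le\Lambda_{t-1}+2$, its probability is at most $C\exp(-\Lambda_{t_j}(s_{j-1}))$. Summing over $v$ and using \eqref{eq:D} gives \eqref{eq:barrier}.

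A union bound over profiles now shows that, outside an event of probability at most $e^{-cL}$, the profile of every $n\le e^L$ satisfies
\begin{equation}\label{eq:almost}
\sum_{i<j}c_i\le D_j+\epsilon L\qquad\text{for }1\le j\le K+1 .
\end{equation}
It remains to turn such a profile into a plan of small defect. Its total cost is at most $3L$, so at most $3/\epsilon$ bands have cost greater than $\epsilon L$. By superadditivity, these bands contribute at most
\begin{equation*}
G\Big(\frac3\epsilon\cdot\frac{2L}K,\ 3L\Big)\le\epsilon L
\end{equation*}
to $\sum_jG(m_j,c_j)$. Set their costs to zero. Every remaining cost is at most $\epsilon L$, so by \eqref{eq:almost} the resulting plan has defect at most $2\epsilon L$. Lemma \ref{lem:repair}(a) with $M=2L$, together with \eqref{eq:cost}, gives
\begin{equation*}
\Ft_n=\sum_jk_j\le V_K(\mu_L)+4\sqrt\epsilon L+\epsilon L .
\end{equation*}
Since $\epsilon$ was arbitrary, part (b) follows.
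\end{proof}

\end{document}
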